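\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{\hat u}
\newcommand{\hx}{\hat x}

\title{A Gumbel limit law for randomly generated intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the maximal intersecting family obtained by choosing $r$-subsets of an
$n$-set one at a time, each uniformly among those that meet all earlier choices. Bohman,
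Frieze, Martin, Ruszink\'o and Smyth described this family for $r=o(n^{5/12})$ and left
its structure for larger $r$ open. We determine the structure when $r^2/n$ exceeds every
power of $\log n$ and $r\le n^{0.51}$. One vertex lies in all but
$\exp\{r^2/n+(2.891\ldots+o(1))(r^2/(n\log n))^{1/3}\}$ members, the constant being
given by the first zero of a Bessel function. The logarithms of the number of exceptional
members and of the size of the family converge jointly, after explicit centring and
scaling, to a single Gumbel random variable.
\end{abstract}

\section{Introduction}
A family of sets is intersecting if no two of its members are disjoint. For $r<n/2$, a
largest intersecting family of $r$-subsets of $\{1,\dots,n\}$ is a star, consisting of all
sets through one vertex \citep{EKR}. \citet{BCFMR} asked what is obtained when an
intersecting family is built greedily at random. Their process is the random greedy
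independent set algorithm on the Kneser graph.

\citet{BCFMR} show that if $r\sim cn^{1/3}$ then the outcome is a star with limiting
probability $1/(1+c^3)$; see \citet{Patkos} for variants leading to Hilton--Milner
families. For $n^{1/3}\ll r\ll n^{5/12}$, \citet{BFMRS} prove that one vertex lies in all
members apart from an exceptional subfamily, whose size has order $r/n^{1/3}$ and a Weibull
limit law. They leave open what the typical structure is for larger $r$. \citet{BFNP}
refine the description for $r\sim cn^{1/3}$ and give lower bounds on the size of the family
for $r\gg n^{1/2}$. In that range two random sets almost always meet, so the first members
chosen have little effect on the outcome, and the enumerative arguments used for small $r$
do not apply.

In this paper we obtain the structure and the limit law in a range of $r$ above $n^{1/2}$.
There is again a single dominant vertex, but it is selected in a different way. The early
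choices give each vertex a very small bias, and these biases are asymptotically independent
and Gaussian. The least eigenvalue of the Kneser graph makes them grow exponentially. Their
joint effect then makes disjoint pairs rarer, which slows the growth, and in this slow stage
each bias follows a Riccati equation. The vertex with the largest initial bias is the first
to reach a pole, and it takes over. The Gumbel law is inherited from the maximum of the
Gaussian biases.

The proof uses several ideas from elsewhere. Following a greedy process by martingales is
standard; see \citet{BB}. Changing the clock to simplify the limiting equations is familiar
from epidemic theory \citep{Watson}. We compare a Gibbs measure with an optimal product
measure, in the spirit of \citet{CD}, using a second order concentration bound of the kind
studied by \citet{GS}. We also use Maurey's sampling argument \citep{Pisier}, to show that
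there are few possible trajectories. This removes the need for any stability estimate in the
nonlinear stage.

The paper is organised as follows. The process and the results are stated in
Section~\ref{sec:model}. The martingale estimates are collected in Section~\ref{sec:mart}
and the proofs are given in Section~\ref{sec:proofs}. Section~\ref{sec:conc} contains some
brief comments. Two deterministic lemmas and the calculation of a constant are deferred to
an appendix.

\subsection{Notation}
Let $\Omega$ be the set of $r$-subsets of $\{1,\dots,n\}$ and put
\[
N=\binom nr,\quad p=\frac rn,\quad R=\frac{r^2}{n},\quad \lambda=\frac r{n-r},\quad
q=\binom{n-r}{r}\Big/N=e^{-R+O(Rp)}.
\]
For functions on $\Omega$, $\av f$ is the uniform average and $\av{f,g}=\av{fg}$. For sets
of vertices $S$ and $Z$, let $\cC(S,Z)=\{B\in\Omega:B\cap S=\emptyset,\ Z\subseteq B\}$ and
$\cC(S)=\cC(S,\emptyset)$, and let $I_S$ be the indicator of $\cC(S)$. We write $A_v$ for
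$1_{\{v\in A\}}$ and $J+v$ for $J\cup\{v\}$. Positive constants $c$ and $C$ may change from
line to line. Limits are as $n\to\infty$, and whp means with probability tending to $1$.

\section{Model and main results}\label{sec:model}
\subsection{The process}
Call $A\in\Omega$ \emph{available} if it meets every set drawn so far, and let $V_t$ be the
family of sets available at time $t$, so that $V_0=\Omega$. At the points of a Poisson
process of rate $1$ a set, called an \emph{edge}, is drawn from the uniform distribution
$\mu_t$ on $V_t$. Drawing an edge a second time has no effect, so the maximal intersecting
family $\cH$ of all edges ever drawn is that of \citet{BCFMR}.

Let $v^*$ be a vertex of largest degree in $\cH$ and let $\cS$ be the family of members of
$\cH$ that avoid $v^*$. By maximality, $\cH$ consists of $\cS$ and all sets that contain
$v^*$ and meet every member of $\cS$.

\subsection{Main results}
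We assume throughout that
\begin{equation}\label{range}
\frac{\log (r^2/n)}{\log\log n}\to\infty\qquad\text{and}\qquad r\le n^{0.51}.
\end{equation}
Thus $\log n=R^{o(1)}$ and $R\le n^{1/50}$. Let $j=1.2430\ldots$ be the first positive zero
of the Bessel function $J_{-2/3}$, and put
\[
\zeta=\tfrac92j^2=6.953\ldots,\qquad
\kappa=\tfrac{22}{45}(\zeta-5)-\tfrac1{480}\zeta^2=0.854\ldots,
\]
\[
\beta_n=\Big(\frac{\zeta^2r^2}{2n\log n}\Big)^{1/3},\qquad
m_n=\beta_n\Big(1+\frac{\log(4\pi\log n)+3\kappa}{6\log n}\Big).
\]

\begin{theorem}\label{thm:main}
Suppose that \eqref{range} holds, and define $X_n$ and $X_n'$ by
\[
|\cS|=\exp\Big(\frac{r^2}{n}+X_n\Big),\qquad
|\cH|=\binom nr\exp\Big(-\frac r2-\frac{n}{2r}X_n'\Big).
\]
Then
\[
\frac{3\log n}{\beta_n}\,(m_n-X_n,\ m_n-X_n')\stackrel{D}{\longrightarrow}
(\mathcal G,\mathcal G),
\]
where ${\rm P}(\mathcal G\le x)=\exp(-e^{-x})$.
\end{theorem}

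\begin{cor}
Under \eqref{range}, whp one vertex lies in all but $\exp\{r^2/n+(1+o(1))\beta_n\}$ members
of $\cH$. In particular, $|\cS|=|\cH|^{o(1)}$.
\end{cor}

\begin{remark}
The proof shows that $v^*$ and $\mathcal G$ are asymptotically determined by the first
$O(re^{R})$ edges. These number only $|\cS|e^{-(1+o(1))\beta_n}$.
\end{remark}

\section{Martingale estimates}\label{sec:mart}
Put $P_t(S)=\mu_t(\cC(S))$ and $U_t(A)=\int_0^tP_s(A)\,ds$. An available set $A$ is removed
at rate $P_t(A)$. Let $\gamma=10^{-3}$, $\varrho=e^{-0.99R}$ and $\omega=e^{-0.49R}$. A
subset of $\Omega$ is \emph{rare} if it has at most $e^{-20r}N$ members. If $c$ is fixed and
$|S|\le2r$ then
\begin{equation}\label{overlap}
N^{-1}|\{E\in\Omega:|E\cap S|\ge cr\}|\le(2ep/c)^{cr}\le e^{-cr(\log n)/3}.
\end{equation}
Two sets are \emph{close} if they share at least $\gamma r$ vertices. A set of vertices is
\emph{spoiled} once an edge close to it has been drawn. A set $A\in\Omega$ is \emph{capped}
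if $U_t(A)$ reaches $3r$ before $A$ is spoiled, and it is \emph{active} until it is spoiled
or capped. Let $M_t(A)$ be the martingale $1_{V_t}(A)e^{U_t(A)}$, stopped when $A$ ceases to
be active.

Let $T$ be the first time at which $t=e^{2R}$, or $|V_t|<e^{-r}N$, or
\begin{equation}\label{codeg}
P_t(A\cup A')>\varrho P_t(A)\quad\text{for two unspoiled $A,A'\in\Omega$ that are not close.}
\end{equation}
By \eqref{overlap} and Markov's inequality, whp the following hold up to time $T$: there are
at most $2e^{2R}$ draws; any two of the edges drawn share fewer than $\gamma^2r/4$ vertices;
the spoiled members of $\Omega$ are rare; and at most $e^{-2.9r}N$ sets are available when
capped. We work on this event. Inactive sets then contribute $O(e^{-2r})$ to $\av{1_{V_t}}$.
They also contribute $O(e^{-2r})$ to $\av{|\psi|,M_t+1}$ whenever $|\psi|\le e^{3R}$
everywhere and $|\psi|\le e^{3R-3r}$ on capped sets. Such terms are negligible below and are
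not displayed.

Call $E\in\Omega$ \emph{dangerous} for $\phi:\Omega\to[0,1]$ if
$\av{\phi I_E}>\varrho\av\phi$. Call $\phi$ \emph{safe} at time $t$ if its dangerous sets are
rare and none of them has been drawn.

\begin{lemma}\label{lem:test}
Let $\Phi$ be a deterministic family of at most $\exp(n^C)$ functions $\Omega\to[0,1]$. Whp,
for all $\phi\in\Phi$ and $t\le T$:
\begin{enumerate}
\item[(a)] $\av{\phi,M_t}\le2\av\phi+e^{-9r}$;
\item[(b)] if $\phi$ is safe then $|\av{\phi,M_t-1}|\le\omega\av\phi+e^{-8r}$;
\item[(c)] if $\phi I_B$ is safe for every unspoiled $B\in\Omega$ then
$|\av{\phi U_t,M_t-1}|\le\omega\av{\phi U_t}+e^{-7r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no two of $A_1,\dots,A_k$ are close. By Bonferroni's inequality, before time
$T$ the drift of $\prod_iM_t(A_i)$ is at most this product multiplied by
$\sum_{i<i'}P_t(A_i\cup A_{i'})\le k\varrho\sum_iP_t(A_i)$, the sums being over active sets.
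Hence
\begin{equation}\label{moment}
{\rm E}\prod_iM_{t\wedge T}(A_i)\le\exp(3rk^2\varrho).
\end{equation}
Take $k=\lceil n^{C+2}\rceil$. In a general $k$-tuple, bound $M(A_i)$ by $e^{3r}$ whenever
$A_i$ is close to an earlier set. This gives
${\rm E}\av{\phi,M_T}^k\le2(\av\phi+ke^{-17r})^k$, and Doob's inequality yields (a) with
failure probability $2^{1-k}$ for each $\phi$. We may therefore assume (a) also for all
products of $\phi$ with one or two functions $I_E$, and for each martingale $M^{(i)}$ in which
the cap $3r$ is replaced by an integer $i\in[0,3r]$.

For (b), stop when one of these bounds fails and put $m=\av\phi+e^{-8r}$. The compensator of
the jumps of $\av{\phi,M_t}$ due to dangerous edges is at most $e^{-10r}$. Every other jump
has size at most $2\varrho m$, by (a) for $\phi I_E$. The compensator of the sum of all jump
sizes is
\[
\Big\langle\phi,\int M\,dU\Big\rangle\le e\sum_{i=0}^{3r}\av{\phi,M^{(i)}_t}\le Crm,
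\]
where each integral is over the active period. So the non-dangerous part of the martingale has
predictable quadratic variation at most $Cr\varrho m^2$. Freedman's inequality
\citep{Freedman,vdG} states that a martingale with jumps bounded by $a$ and predictable
variation bounded by $v$ ever moves by $x$ with probability at most
$2\exp\{-x^2/(2v+2ax)\}$. For $x=\omega m/2$ this is at most $2\exp(-ce^{0.01R}/r)$, which
proves (b).

Finally, $U_t=\int_0^t\int I_B\,\mu_s(dB)\,ds$, and spoiled sets $B$ have $\mu_s$-measure at
most $e^{-19r}$. So (c) follows by integrating (b) for $\phi I_B$.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{The early stages}
Put $\alpha=n^{-20}$.

\begin{prop}\label{prop:early}
There are a deterministic $s_1=r/2+O(p^{-1}\log n)$ and a random vector $\xi\in\mathbb R^n$
with zero sum, determined by the process up to time $t_1=s_1/q$, such that whp $T>t_1$ and
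\[
U_{t_1}(A)=s_1-\alpha\sum_{v\in A}\xi_v+O(n^{-33})\qquad\text{for all unspoiled }A.
\]
Moreover, $\xi$ can be coupled with a vector of independent ${\rm N}(0,1)$ variables so that
whp they differ by at most $n^{-0.4}$ in each coordinate.
\end{prop}

\begin{proof}
The notation is local to this proof. Let $K\psi(A)$ be the average of $\psi$ over $\cC(A)$.
For $0\le i\le r$, $K$ has an eigenspace of dimension at most $\binom ni$, spanned by the
functions $\prod_{k\le i}(A_{u_k}-A_{v_k})$ with distinct $u_1,v_1,\dots,u_i,v_i$. Its
eigenvalue is $(-1)^i\prod_{k<i}\frac{r-k}{n-r-k}$, of modulus at most $\lambda^i$
\citep[see][]{GM}. Put $K_0\psi=K\psi-\av\psi$.

\emph{Linearisation.} Let $s=qt$ and $f=e^{s}1_{V_t}$. Put $G(A)=U_t(A)-s$ while $A$ is
unspoiled, and afterwards let $dG(A)/ds=-K_0G(A)$. Let $g=\|G\|_\infty$, and consider times
with $t\le T$, $s\le0.6r$ and $g\le1/n$. No set is then capped, and $f=e^{-G}M$ on unspoiled
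sets.

Let $\phi$ be the indicator of $\cC(S,Z)$, with $|Z|\le2$. Then
$\av{\phi I_E}\le(1-\frac{r-2}{n})^{|E\setminus S|}\av\phi$, so $\phi$ is safe if $S$ is a
union of two unspoiled sets of size at most $r$. For unspoiled $S$ with $|S|\le r$,
Lemma~\ref{lem:test} therefore gives
\begin{equation}\label{lin}
\av{\phi,f}=\av{\phi,1-G}+O(r\omega+g^2)\av\phi.
\end{equation}
Together with Lemma~\ref{lem:test}(a), this shows that $T$ is not reached. Since
$P_t(A)=\av{I_A,f}/\av f$, it also shows that $dG/ds=-K_0G+O(r\omega+g^2)$, uniformly on
$\Omega$.

Write $G=-\sum_{v\in A}x_v+G^\perp$, where $\sum_vx_v=0$ and $G^\perp$ is orthogonal to the
eigenspace $i=1$. With $\chi_v=A_v-p$ and $c_1=p(1-p)n/(n-1)$, we have
$c_1x_v=-\av{\chi_v,G}$. By transitivity,
$\|K_0^2\|_{2\to\infty}^2\le(1+\lambda^4)^n\le2$. Off the eigenspace $i=1$, the eigenvalues of
$-K_0$ are at most $\lambda^3\le1/r$. The identity
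$e^{-sK_0}=I-sK_0+K_0^2\int_0^s(s-s')e^{-s'K_0}ds'$ now gives
\begin{equation}\label{modes}
\frac{dx_v}{ds}=\lambda x_v+O(r\omega+g^2),\qquad
\|G^\perp\|_\infty\le n^3\max_{s'\le s}\,(r\omega+g(s')^2).
\end{equation}
Let $s_0=R/(10\lambda)$. As $g\le r\|x\|_\infty+\|G^\perp\|_\infty$, it follows by continuity
that $g\le e^{-0.38R}$ for $s\le s_0$.

\emph{The Gaussian limit.} Let $s\le s_0$ and $y_v=\av{\chi_v,f}$, so that
$y_v=c_1x_v+O(r\omega)$ by \eqref{lin}. Since $P_t=qKf/\av f$, the drift of $y_v$ per unit of
$s$ is
\begin{equation}\label{drift}
y_v-\frac{(1-\lambda)y_v+\av{\chi_v(f-1),K(f-1)}}{\av f}.
\end{equation}
To bound the quadratic term, let $K_*$ be the Markov operator that retains each vertex of $A$
with probability $4p$ and then completes the result uniformly to an $r$-set. Write $(a)_i$ for
a falling factorial and let $k\sim{\rm Bin}(r,4p)$. The eigenvalue of $K_*$ on the $i$th
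eigenspace is
\[
{\rm E}\,\frac{(k)_i\,(n-r)_i}{(r)_i\,(n-k)_i}\ge\{4p(1-2p)\}^i\ge\lambda^i .
\]
Thus $|\av{\psi,K\psi'}|\le\|\psi\|_*\|\psi'\|_*$, where $\|\psi\|_*^2=\av{\psi,K_*\psi}$. A
step of $K_*$ leads to a close set with probability at most $e^{-20r}$. So \eqref{moment} gives
${\rm E}\|\phi(M-1)\|_*^2=O(r\varrho)$ for $\phi=1$ and $\phi=A_v$, and by Doob's inequality
whp all these norms stay below $\omega$. As $K_*$ has a non-negative kernel and
$|f-M|\le2gM$ on unspoiled sets, $\|\phi(f-1)\|_*=O(e^{-0.38R})$. Hence \eqref{drift} equals
$\lambda y_v+O(e^{-0.76R})$.

By \eqref{lin}, drawing an unspoiled edge $E$ changes $y_v$ by
$\lambda q\chi_v(E)+O(qe^{-0.38R})$. So $e^{-\lambda s_0}y(s_0)$ is the compensated sum of the
vectors $\lambda qe^{-\lambda s}\chi(E)$ over the draws, up to an error that is whp
$O(e^{-0.7R})$. Also, $\mu_t(\chi_u\chi_v)=c_1(1_{\{u=v\}}-1/n)+O(e^{-0.38R})$. After division
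by $(\lambda qc_1/2)^{1/2}$, this martingale has jumps $O(e^{-0.49R})$. Its predictable
covariance is within $e^{-0.1R}$, in total variation, of a deterministic function with final
value $(1_{\{u=v\}}-1/n)_{u,v}$.

Apply Lindeberg's replacement argument, stopping if any of these estimates fails. For every
bounded test function whose first three derivatives are bounded by a fixed power of $n$, the
expectation is within $o(1)$ of its Gaussian value. We may smooth indicators of sets at scale
$1/n$, so Strassen's theorem \citep{Strassen} gives the required coupling for
\[
\xi=x(s_0)/\alpha(s_0),\qquad\text{where }\ \alpha(s)=e^{\lambda s}\{\lambda q/(2c_1)\}^{1/2}.
\]
Define $s_1$ by $\alpha(s_1)=\alpha$. On $[s_0,s_1]$, \eqref{modes} and continuity give
$g\le n\alpha(s)$ and $x=\alpha(s)(\xi+O(n^{-17}))$. Finally, $G^\perp(s_1)=O(n^{-35})$.
\end{proof}

Relabel the vertices so that $\xi_1$ is the largest coordinate, and let $[\,\cdot\,]$ denote an
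average over $v\ne1$. Fix $\delta>0$. Standard results on Gaussian samples
\citep[Chapters 1 and 2]{LLR} give
\begin{equation}\label{gumbel}
\tfrac12\xi_1^2-\log n+\tfrac12\log(4\pi\log n)\stackrel{D}{\longrightarrow}\mathcal G
\end{equation}
and, with probability at least $e^{-\delta}-o(1)$,
\begin{equation}\label{xi}
\begin{gathered}
\xi_1\sim\max_v|\xi_v|\sim\sqrt{2\log n},\qquad \xi_v\le\xi_1-\delta/\xi_1\quad(v\ne1),\\
[e^{\xi^2/4}]\le2,\qquad([\xi],[\xi^2],[\xi^3],[\xi^4])=(0,1,0,3)+O(n^{-1/3}).
\end{gathered}
\end{equation}
We assume \eqref{xi} from now on. Error terms may depend on $\delta$.

\subsection{Deterministic model}
Let $F_t:\Omega\to\mathbb R$ $(t\ge t_1)$ be any continuous path with
$\|F_t\|_\infty\le n^{-32}$. Define functions $H_t$ on sets of vertices, and probability
measures $w_t$ on $\Omega$, by
\begin{equation}\label{model}
H_t(S)=s_1-\alpha\sum_{v\in S}\xi_v+\int_{t_1}^tQ_s(S)\,ds,\qquad
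Q_t(S)=w_t(\cC(S)),\qquad w_t\propto e^{-H_t-F_t}.
\end{equation}
Put $p_v(t)=w_t(v\in B)$, $u_v=p_v/p-1$, $\tau(t)=-\log\av{e^{-H_t}}$ and
$\Lambda_t(s)=\exp\{-R-R[u(s)u(t)]\}$. Note that $[u]=O(1/r)$. The following lemma is proved in
Appendix~\ref{app:structure}.

\begin{lemma}\label{lem:structure}
Suppose that on $[t_1,t]$ we have $\tau\le r$, $p/2\le p_1\le1-e^{-3R}$ and
$p/2\le p_v\le2p$ for $v\ne1$. Then the following hold at time $t$, with $\eta=n^{-1/6}$.
\begin{enumerate}
\item[(a)] If $S$ and $Z$ are disjoint, $|S|\le4r$, $|Z|\le\log n$ and $v\notin S\cup Z$, then
conditioning $w_t$ on $\cC(S,Z)$ multiplies the odds of $\{v\in B\}$ by a factor in
$[1-\eta,1+\eta]$.
\item[(b)] If $h:\Omega\to\mathbb R$ changes by at most $1$ when one vertex is exchanged, then
$w_t(|h-w_t(h)|\ge x)\le\exp(R^3-cx^2/r)$ for $0\le x\le r$.
\item[(c)] We have $\int_{t_1}^t\Lambda_t(s)\,ds=O(r)$ and, for some $c(t)$ and all $v$,
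\[
\log\frac{p_v(t)}{1-p_v(t)}=c(t)+\int_{t_1}^t\Lambda_t(s)p_v(s)\,ds+O(R^{-6}).
\]
\end{enumerate}
\end{lemma}

By (a) and the chain rule, for $|S|\le4r$,
\begin{equation}\label{Q}
Q_t(S)=(1+O(R^{-7}))\,(1-p_1)^{1_{\{1\in S\}}}\exp\Big(-\sum_{v\in S\setminus\{1\}}p_v\Big).
\end{equation}
Averaging this with the help of (b) gives
\begin{equation}\label{tau}
\tau'(t)=(1+O(R^{-6}))(1-p_1^2)\Lambda_t(t).
\end{equation}
Put
\[
\eps=\xi_1^{-2},\qquad D=(\eps R)^{1/3},\qquad z_0=\zeta^{2/3},\qquad b_*=z_0D(1+\kappa\eps).
\]

\begin{prop}\label{prop:det}
There is a first time $T^*$ at which $p_1=1-e^{-3R}$. Up to $T^*$, the hypotheses of
Lemma~\ref{lem:structure} hold and $p_v\sim p$ uniformly in $v\ne1$. There is $T'<T^*$ such
that $p_1\le2p$ up to $T'$. Both $\log T'$ and $\log T^*$ equal $R+b_*+o(\eps D)$, and
\[
\tau(T^*)=\frac r2+\frac{b_*+o(\eps D)}{2p}.
\]
\end{prop}

\subsection{Time-scale transformation and proof of Proposition~\ref{prop:det}}
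We work until a hypothesis of Lemma~\ref{lem:structure} first becomes an equality. The
estimates below show that this happens at $T^*$. Let $b=R[u^2]$, and take as the new time
\[
\theta=\log(\alpha\sqrt R)+p\int_{t_1}^te^{-R-b(s)}\,ds.
\]
In this subsection a prime denotes the value at an earlier time $\theta'$, and
$\Delta b=b-b'$. The norms $\|\cdot\|_2$ and $\|\cdot\|_4$ refer to $[\,\cdot\,]$. Subtracting
from Lemma~\ref{lem:structure}(c) its average over $v\ne1$ gives
\begin{equation}\label{field}
\log\frac{1+u_v}{1-p_v}-[\log(1+u)]=\int^\theta k\,u_v'\,d\theta'+O(R^{-6}),
\end{equation}
where
\begin{equation}\label{kernel}
k=\exp(b'-R[u'u])=\exp\big(-\tfrac12\Delta b+\tfrac12R\|u-u'\|_2^2\big).
\end{equation}
Put $\sigma=[\xi u]$, $\hu=u/\sigma$, $a=\sigma\sqrt R$, $L=(\log n)^2$, $\ell=R^{0.001}$ and
$b_1=\ell^{20}$. The errors $O(n^{-1/3})$ in \eqref{xi} are smaller than those displayed and
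are omitted.

\medskip\noindent\emph{Step 1: exponential growth.} Let $\rho=e^\theta/\sqrt R$, and consider
times with $\rho\le R^{-3}$. For an $(r-1)$-set $J$ avoiding the vertices $i$ and $v$, put
$h_{iv}(J)=H(J+v)-H(J+i)$. By \eqref{model},
\[
\frac{d}{dt}h_{iv}(J)=\sum_{\tilde J}w_t(\tilde J+v)\big(e^{h_{iv}(\tilde J)+O(n^{-32})}-1\big),
\]
the sum being over $(r-1)$-sets that avoid $J$, $i$ and $v$. As long as all
$|h_{iv}|\le\rho\log n$, we have $p_v=p(1+O(\rho\log n))$. By Lemma~\ref{lem:structure}(a), the
weights then sum to $(1+O(R^{-2}\log n))\,d\theta/dt$. So $dh_{iv}(J)/d\theta$ is an average of
values of $h_{iv}$, up to $O(\rho LR^{-2})$. This stage has length $O(\log n)$, and Gronwall's
inequality gives $h_{iv}=\rho(\xi_i-\xi_v+O(1/R))$. The difference $p_i-p_v$ is the same sum
without the restriction involving $J$. Hence $u=\rho(\xi+O(1/R))$ throughout the stage.

\medskip\noindent\emph{Step 2: the onset of damping.} Let $\theta_0$ and $\theta_1$ be the first
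times at which $b=b_1/9$ and $b=b_1$. Suppose that Step 1 is over, that $\theta\le\theta_1$ and
that $\|\hu-\xi\|_\infty\le R^{-0.3}$ so far. Multiplying \eqref{field} by $\xi_v$ and averaging,
\begin{equation}\label{scalar}
a=(1+O(R^{-0.4}))\int^\theta e^{a'^2-a'a}a'\,d\theta'.
\end{equation}
The integral increases with $\theta$ and decreases with $a$, so $a\ge(1-O(R^{-0.4}))a'$. Hence
$\Delta b\ge-o(1)$ and $k\le2$.

Since $k\ge e^{-\Delta b/2}$, \eqref{scalar} shows that $a$ grows exponentially until $b=1$, and
that afterwards $b$ increases by $1$ in bounded time. Thus $\theta_1=O(b_1)$, and
$\theta-\theta'\le C(1+|\Delta b|)$ if $b'\ge1$. While $a\le\ell^{-9}$, the exponential in
\eqref{scalar} is $1+O(\ell^{-18})$, so Step 1 and Gronwall's inequality give
\begin{equation}\label{small}
a=e^\theta(1+O(\ell^{-17})).
\end{equation}
By \eqref{field}, $\hu$ is within $O(R^{-0.45})$ of the average of $\hu'$ with weights
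$k\sigma'\,d\theta'$. The interval $[\theta-0.1,\theta]$ carries less than half of the weight.
So the running maximum of $\|\hu-\xi\|_\infty$ increases by $O(R^{-0.45})$ in time $0.1$, and it
stays below $R^{-0.4}$. By continuity, all of the above holds up to $\theta_1$.

\medskip\noindent\emph{Step 3: reduction to a differential equation.} For $\theta\ge\theta_1$ put
\[
x=\int_{\theta_0}^\theta e^{-\Delta b/2}u'\,d\theta',\qquad X=[\xi x],\qquad \hx=x/X.
\]
Since $e^{b/2}x$ has derivative $e^{b/2}u$,
\begin{equation}\label{exact}
\frac{d}{d\theta}\log(e^{b/2}X)=\frac\sigma X,\qquad
\frac{d\hx}{d\theta}=\frac\sigma X(\hu-\hx).
\end{equation}
Let $z_\dagger=z_0(1+\kappa\eps+\delta\eps/3)$. We consider $\theta\le Dz_\dagger/2$ and assume
that on $[\theta_1,\theta)$
\begin{gather}
\|\hu\|_\infty\le\ell,\qquad\|\hu-\xi\|_4\le\eps^{1/4},\label{boot1}\\
\|\hu-\hx\|_2\le1/b,\qquad\|\hu-\hx\|_\infty\le\ell^3/b,\qquad|\sigma/X-1|\le1/2.\label{boot2}
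\end{gather}
Vertex $1$ is included in the maximum norms and in the coordinatewise estimates until $\hu_1$
first equals $\ell$, and is excluded afterwards. We improve \eqref{boot2} in this step and
\eqref{boot1} in the next, so both persist by continuity.

We have $a^2\sim b$ and $X\asymp(b/R)^{1/2}$. So \eqref{exact} and Step 2 give $b=O(D)$, whence
$\sigma b=o(1)$. They also give
\[
\Delta b\ge-C,\qquad\theta-\theta'\le C(1+|\Delta b|)\qquad(\theta_0\le\theta'\le\theta).
\]
If $b'\ge b/2$ then, by \eqref{exact}, \eqref{boot2} and Step 2,
\[
\|\hu-\hu'\|_2\le C(1+|\Delta b|)/b,\qquad\|\hu-\hu'\|_\infty\le C\ell^3(1+|\Delta b|)/b.
\]
Let $d$ be the distance between the unit vectors in the directions of $u$ and $u'$. By
\eqref{boot1}, $d=o(1)$. Hence $d^2=o((1+|\Delta b|)/b)$ for all $\theta'\ge\theta_0$, whether
or not $b'\ge b/2$. Now
\[
\log k=-\sqrt{b'}\,(\sqrt b-\sqrt{b'})+\tfrac12\sqrt{bb'}\,d^2,
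\]
so $k\le e^{-cL}$ when $\theta'\ge\theta_0$ and $\Delta b>L$. When $|\Delta b|\le L$ we have
$R\|u-u'\|_2^2=O(L^2/b)$ and $\hu'=\hu+O(\ell^3L/b)$. It follows from \eqref{kernel} that
\[
\int_{\theta_0}^\theta ku'\,d\theta'=x+e_1u+O(\sigma\ell^4/b^2)
\]
for a scalar $e_1=O(L^3/b)$.

For $\theta'\le\theta_0$ we have $R[u'u]=a'a(1+O(R^{-0.3}))$ and $a'\le(1/3+o(1))a$. So
$k\le e^{-L/2}$ unless $a'\le L/a$, in which case \eqref{small} applies to $a'$. As
$\int_0^\infty e^{-a'a}da'=1/a$,
\[
\int^{\theta_0}ku'\,d\theta'=\frac{\sigma}{a^2}\,(\xi+O(\ell^{-16})).
\]
Insert these two estimates into \eqref{field} and expand the logarithm to second order. This gives
\[
(1-e_1)\hu=\frac X\sigma\,\hx+Y+O(\ell^{-16}/b),\qquad\text{where }\
Y=\frac\sigma2(\hu^2-[\hu^2])+\frac\xi{a^2}.
\]
Multiply by $\xi$ and average, using $[\xi\hu]=[\xi\hx]=1$, and then eliminate $e_1$. We obtain
\begin{equation}\label{ratio}
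\frac X\sigma=1+O(L^3/b),\qquad\frac X\sigma(\hu-\hx)=Y-[\xi Y]\hu+O(\ell^{-15}/b).
\end{equation}
The last right-hand side is $o(1/b)$ in $\|\cdot\|_2$ and $O(\ell^2/b)$ in $\|\cdot\|_\infty$,
which improves \eqref{boot2}. By \eqref{exact}, we now have $b=2\theta+O(b_1)$ and
\begin{equation}\label{ode}
\frac{d\hx}{d\theta}=\frac\sigma2\big(\hx^2-[\hx^2]-[\xi\hx^2]\,\hx\big)
+\frac{\xi-\hx}{a^2}+O(\ell^{-15}/b).
\end{equation}

\medskip\noindent\emph{Step 4: the Riccati equation.} Up to $\theta=\ell b_1$, \eqref{ode} gives
$\hx=\xi+O(\ell^{-14})$, since its second term is restoring. From then on,
$a^2=(1+O(1/\ell))\,2\theta/[\hx^2]$. In terms of $z=2\theta/D$, \eqref{ode} becomes
\begin{equation}\label{scaled}
\frac{d\hx}{dz}=\frac{\sqrt{\eps z}}{4\|\hx\|_2}\big(\hx^2-[\hx^2]-[\xi\hx^2]\,\hx\big)
+[\hx^2]\,\frac{\xi-\hx}{2z}+O(\ell^{-15}/z),
\end{equation}
where each of the two main terms carries a factor $1+O(1/\ell)$. By \eqref{boot1},
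$[\hx^2]=1+o(1)$ and $[\xi\hx^2]=o(1)$. Let $\vartheta=\xi_v/\xi_1$. To leading order,
$h=\sqrt z\,\hx_v/\xi_1$ solves
\[
\frac{dh}{dz}=\frac{h^2}{4}+\frac{\vartheta}{2\sqrt z},\qquad h(0)=0.
\]
This solution has no pole if $\vartheta\le0$, and its first pole is at $z_0\vartheta^{-2/3}$ if
$\vartheta>0$; see Appendix~\ref{app:pole}.

Consider the vertices with $|\vartheta|\le1/2$. For these, $\hx_v/\xi_1$ is bounded on
$z\le z_\dagger$, so $\sqrt\eps\,\hx_v^2\le C|\hx_v|$. Then \eqref{scaled} gives in turn
$|\hx_v|\le C(1+|\xi_v|)$, $|\hx_v-\xi_v|\le C\sqrt\eps\,(1+\xi_v^2)$ and
\[
\hx_v=\xi_v+\sqrt\eps\,\{\varphi(z)(\xi_v^2-1)+o(1+|\xi_v|^3)\},\qquad
\text{where }\varphi(z)=z^{3/2}/8.
\]
By \eqref{xi}, the other vertices form a proportion at most $n^{-1/9}$, so by \eqref{boot1} they
are negligible in all the averages used. Therefore $\|\hu-\xi\|_4=O(\sqrt\eps)$ and, using
$[\xi\hx]=1$,
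\[
[\hx^2]=1+2\eps\varphi^2+o(\eps),\qquad[\xi\hx^2]=4\sqrt\eps\,\varphi+o(\sqrt\eps).
\]
For any vertex, now put $h=\sqrt z\,(1-\eps\varphi^2)\,\hx_v/\xi_1$. Substituting the last two
formulae into \eqref{scaled} yields
\begin{equation}\label{riccati}
\frac{dh}{dz}=\frac{h^2}4+\frac{\vartheta}{2\sqrt z}
+\eps\Big(\frac{\vartheta z^{5/2}}{128}-\frac z4-\frac{3z^2h}{16}\Big)+o(\eps)(h^2+z^{-1/2}).
\end{equation}
The initial values of $\sqrt z$ and $h$ are $o(\eps)$. We show in Appendix~\ref{app:pole} that,
if $1-\vartheta=O(\eps)$, then the first pole is at
\begin{equation}\label{pole}
z_0\{1+\kappa\eps+\tfrac23(1-\vartheta)+o(\eps)\}.
\end{equation}
For $v\ne1$ we have $\vartheta\le1-\delta\eps$. By comparison, $|h|=O(1/\eps)$ on
$z\le z_\dagger$, which improves the first bound in \eqref{boot1}. For $v=1$, $h$ is positive
and $\hu_1$ reaches $\ell$ when $z=z_0(1+\kappa\eps+o(\eps))$. Let $T'$ be the corresponding
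value of $t$.

\medskip\noindent\emph{Step 5: takeover.} Steps 3 and 4 continue to apply to the vertices
$v\ne1$ after $T'$. At $T'$ we have $x_1\sim\sigma\ell$. Since $k\ge e^{-\Delta b/2}$ and
$u_1\ge0$ so far, \eqref{field} gives
\[
\frac{1+u_1}{1-p_1}\ge\exp(x_1-C\sigma^2).
\]
Recall that $p_1=p(1+u_1)$ and $p\le R^{-20}$. It follows that $u_1\ge x_1+x_1^2/4$ whenever
$\sigma\ell/3\le x_1\le4R$. In that range, \eqref{exact} and \eqref{ratio} give
\[
\frac{d}{d\theta}\log\hx_1=\frac{u_1}{x_1}-\frac\sigma X\ge\frac{x_1}{4}-O(L^3/b)
\ge\frac{\sigma\hx_1}{5},
\]
because $\sigma b\asymp\sqrt\eps$. Moreover, $\sigma$ changes only by a factor $1+o(1)$ between
$T'$ and $z=z_\dagger$. So $x_1$ stays above $\sigma\ell/3$, and it would pass $4R$ within
$\theta$-time $O(1/(\sigma\ell))=o(\eps D)$. But $x_1=4R$ implies $1-p_1<e^{-3R}$. Hence $T^*$
occurs within that time, and before $z=z_\dagger$.

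Thus both $b$ and $2\theta$ equal $b_*+o(\eps D)$ on $[T',T^*]$. The assertions about $T'$ and
$T^*$ follow from $dt=p^{-1}e^{R+b}\,d\theta$. The assertion about $\tau$ follows from
\eqref{tau}, since $\tau(t_1)=s_1+o(1)$ and $\theta(t_1)=O(\log n)$. In particular
$\tau<0.6r$ throughout.\qed

\subsection{Approximation of the process}
Although $F$ in \eqref{model} is arbitrary, there are few possibilities for $H_t$. The next lemma
is proved in Appendix~\ref{app:net}.

\begin{lemma}\label{lem:net}
There is a family $\cW$ of at most $\exp(n^C)$ functions $\Omega\to[0,3r]$, depending only on $n$
and $r$, with the following property. For all $\xi$ and $F$ as above and all $t\in[t_1,T^*]$,
some $W\in\cW$ is uniformly within $n^{-20}$ of $\min(H_t,3r)$.
\end{lemma}

We now choose $F$ from the process. Let $F_t(A)=U_t(A)-H_t(A)$ while $A$ is active, and keep
$F_t(A)$ constant afterwards. Put $F_t(A)=0$ if $A$ is inactive at time $t_1$. Together with
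\eqref{model}, this defines continuous adapted processes $H$ and $F$.

\begin{prop}\label{prop:approx}
Whp, if \eqref{xi} holds, then $T>T^*$ and, for all $t\in[t_1,T^*]$, we have
$\|F_t\|_\infty<n^{-32}$ and
\begin{equation}\label{approx}
\av{I_S,1_{V_t}}=(1+O(n^{-40}))\,\av{I_S,e^{-H_t-F_t}}
\qquad\text{for all unspoiled $S$ with $|S|\le r$.}
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:test} to the functions $e^{-W}$ and $We^{-W}$ $(W\in\cW)$, multiplied by the
indicators of the sets $\cC(S,Z)$ with $|S|\le2r$ and $|Z|\le\log n$. Consider
$t\le T\wedge T^*$ such that $\|F\|_\infty\le n^{-32}$ so far, and let $W$ be given by
Lemma~\ref{lem:net}. Let $\phi$ be one of the two functions associated with $W$, $S$ and $Z$. By
Lemma~\ref{lem:structure}(a) and Proposition~\ref{prop:det}, $\av\phi\ge e^{-r}$ and
\begin{equation}\label{safe}
\av{\phi I_E}\le Cr\exp\{-(1-o(1))\,p\,|E\setminus S|\}\,\av\phi .
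\end{equation}
So a dangerous set must share at least $2\gamma r$ vertices with $S$. In particular, $\phi$ is
safe if $S$ is a union of two unspoiled sets.

On active sets, $1_{V_t}=e^{-U_t}M_t$ and $U_t=H_t+F_t=W+O(n^{-20})$, so
\[
e^{-U_t}=e^{-W}\{1+W-U_t+O(n^{-40})\}.
\]
Lemma~\ref{lem:test} allows us to replace $M_t$ by $1$ in each term: we use (b) for $1+W$, (c) for
$U_t$ and (a) for the remainder. This proves \eqref{approx}.

It follows that $|V_t|\sim Ne^{-\tau}$ and that $P_t(A)=(1+O(n^{-40}))Q_t(A)$ for unspoiled $A$.
Hence $\|F_t\|_\infty=O(n^{-33})+O(rn^{-40})$, by Proposition~\ref{prop:early}. Also,
Lemma~\ref{lem:test}(a) gives $P_t(A\cup A')\le3Q_t(A\cup A')$, and then \eqref{Q} excludes
\eqref{codeg}. Since $T^*<e^{2R}$, neither $T$ nor the bound on $F$ is reached by time $T^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{approx}, $\mu_{T^*}(1\notin B)\le2e^{-3R}$. We claim that, for every set $A$ that avoids
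vertex $1$ and has not been drawn,
\begin{equation}\label{kill}
\mu_{T^*}(\cC(A,\{1\}))\ge e^{-3R/2}.
\end{equation}
Any two edges share fewer than $\gamma^2r/4$ vertices, so by Bonferroni's inequality fewer than
$2/\gamma$ edges are close to $A$. Let $Z$ consist of vertex $1$ and one vertex outside $A$ from
each of these edges. Let $\phi$ be $e^{-W}$ times the indicator of $\cC(A,Z)$, where $W$
corresponds to time $T^*$. An edge $E$ that is close to $A$ has $\phi I_E=0$, and by \eqref{safe}
no other edge is dangerous. So $\phi$ is safe, and Lemmas~\ref{lem:test}(b) and
\ref{lem:structure}(a) give
\[
\mu_{T^*}(\cC(A,Z))\ge\tfrac12\,w_{T^*}(\cC(A,Z))\ge(p/2)^{|Z|}e^{-(1+o(1))R}.
\]
This proves \eqref{kill}.

An edge containing vertex $1$ removes no set containing vertex $1$. So the next
$\lceil e^{2R}\rceil$ edges all contain vertex $1$, except with probability $O(e^{-R})$. By
\eqref{kill}, they remove every undrawn set that avoids vertex $1$, except with probability
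$N\exp(-e^{R/2})=o(1)$. The available sets then form an intersecting family, which is $\cH$.

Consequently $|\cH|\sim|V_{T^*}|\sim Ne^{-\tau(T^*)}$. By \eqref{approx} with $S=\{v\}$, every
vertex $v\ne1$ lies in a proportion $o(1)$ of $\cH$, so $v^*=1$. The family $\cS$ consists of the
edges drawn by time $T^*$ that avoid vertex $1$. These edges are distinct, and each edge drawn in
$[t_1,T']$ avoids vertex $1$ with conditional probability at least $1/2$. So whp
$T'/3\le|\cS|\le2T^*$.

By Proposition~\ref{prop:det}, both $X_n$ and $X_n'$ therefore equal $b_*+o(\beta_n/\log n)$ with
probability at least $e^{-\delta}-o(1)$, and $\delta>0$ is arbitrary. Let $\mathcal G_n$ be the
left-hand side of \eqref{gumbel}. Then
\[
b_*=z_0\Big(\frac R{\xi_1^2}\Big)^{1/3}\Big(1+\frac\kappa{\xi_1^2}\Big)
=m_n-\frac{\beta_n}{3\log n}\,(\mathcal G_n+o_p(1)),
\]
and the theorem follows.\qed

\section{Concluding comments}\label{sec:conc}
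Theorem~\ref{thm:main} answers the question of \citet{BFMRS} only in the range \eqref{range}, and
nothing is claimed here for other values of $r$. The exponent $0.51$ has not been optimised. It
arises in Lemma~\ref{lem:structure}, where errors of order $n^{-1/4}$ are multiplied by fixed powers
of $R$, so a substantially larger range would need a different proof of that lemma. The lower
restriction ensures that the slow stage, whose length in the new time has order
$(R/\log n)^{1/3}$, dominates all logarithmic errors. When $R$ has order $\log n$ this length is
bounded, and we do not expect the Riccati approximation to hold.

\appendix
\section{Detailed derivations}
\subsection{Proof of Lemma~\ref{lem:structure}}\label{app:structure}
At time $t_1$, (a) holds with $O(p)$ in place of $\eta$. By continuity, it suffices to assume (a)
on $[t_1,t]$ and to deduce, at time $t$, parts (b) and (c) and part (a) with $o(\eta)$ in place of
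$\eta$. Integrals are over $[t_1,t]$.

\emph{Proof of (b).} For $J\subseteq\{2,\dots,n\}$ with $|J|\le3r+2$, write
\[
l_s(J)=\log Q_s(J+1)=l_s(\emptyset)+\sum_{v\in J}\log(1-p_v(s))+e_s(J).
\]
By (a), the first differences of $e_s$ are $O(\eta p)$. Its mixed second differences are
$O(\eta p^2)$. Indeed, given $\cC(J+1)$, the event $\{i\in B\}$ has probability $O(p)$, and the
conditional probabilities of $\{v\in B\}$ given it and given its complement differ by $O(\eta p)$.
Multiply $e_s$ by a smooth function of $|J|/r$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$.
This extends $l_s$ from the sets of size at most $2r$ to all $J$, with the same bounds on
differences, since $1/r\le p$.

For $a\in[0,1]^{n-1}$ with $\sum a_v=r-1$, let $\nu$ be the product Bernoulli law of $J$ with means
$a_v$, and let $m_s=\nu(l_s)$. Choose $a$ to minimise
\[
\sum_v\{a_v\log a_v+(1-a_v)\log(1-a_v)-\alpha\xi_va_v\}+\int e^{m_s}ds.
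\]
Since $\tau\le r$ and $p_1\ge p/2$, some $(r-1)$-set $J$ has $H_t(J+1)\le2r$. Comparison with
$a=1_J$ shows that $\int e^{m_s}ds\le2r\log n$. Let $\tilde l_s$ be $l_s$ minus its orthogonal
projection in $L^2(\nu)$ onto the affine functions. The minimiser is interior, and the Lagrange
conditions say precisely that, on $\{|J|=r-1\}$,
\[
e^{-H_t(J+1)}\propto\nu(J)\,e^{-\Gamma(J)-\Theta(J)},
\]
where
\[
\Gamma=\int e^{m_s}\{e^{l_s-m_s}-1-(l_s-m_s)\}\,ds\ge0,\qquad\Theta=\int e^{m_s}\tilde l_s\,ds.
\]

If a function $f$ has first differences at most $\beta$, then Freedman's inequality gives
\begin{equation}\label{bern}
\nu(|f-\nu(f)|\ge x)\le2\exp\{-cx^2/(\beta^2r)\}\qquad(0\le x\le C\beta r).
\end{equation}
Take $\beta=C\eta p^2r\log n$, so that $\beta r=o(1)$. The function $\Theta$ has second differences
at most $\beta$ and first differences at most $\beta r$. Revealing the coordinates in order gives
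$\Theta=\sum_v(J_v-a_v)g_v$, where $g_v$ depends on the earlier coordinates. Each $g_v$ has mean
zero, is bounded by $\beta r$ and has first differences at most $\beta$. The exponential
supermartingale, the Cauchy--Schwarz and Jensen inequalities and \eqref{bern} give
\[
\nu(e^{\pm2\Theta})^2\le\nu\Big(\exp\Big(16\sum_va_vg_v^2\Big)\Big)
\le\max_v\nu\big(e^{16rg_v^2}\big)\le2.
\]

The integer mean $r-1$ is a mode of $|J|$ \citep{Darroch}, so $\nu(|J|=r-1)\ge1/n$. Given this
event, $|\Theta|$ has mean $O(\log n)$, and $\Gamma$ has mean $O(R^2\log^3n)$ by \eqref{bern}
applied to each $l_s$. Use Jensen's inequality for the normalising constant and the
Cauchy--Schwarz inequality for the numerator. For every family $\mathcal A$ of $(r-1)$-sets, this
yields
\[
w_t(B\setminus\{1\}\in\mathcal A\mid1\in B)\le\exp(CR^2\log^3n)\,\nu(\mathcal A)^{1/2}.
\]
With \eqref{bern}, applied to a Lipschitz extension of $h$, this gives the required concentration on
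$\{1\in B\}$.

To pass to the sets avoiding vertex $1$, note that $w_t(H_t>3r)\le2e^{-2r}$. If $J+v$ avoids vertex
$1$ and $H_t(J+v)\le3r$, then (a) gives $H_t(J+1)\le H_t(J)+1\le H_t(J+v)+CR$. So
$w_t(J+v)\le e^{CR}w_t(J+1)$, and (b) follows.

\emph{Proof of (a) and (c).} For $v\notin J$, put
\[
x_v(J)=\int w_s(\cC(J,\{v\}))\,ds=H_t(J)-H_t(J+v)-\alpha\xi_v.
\]
By (a), $\log x_v(B\setminus\{1,v\})$ changes by $O(p)$ when one vertex of $B$ is exchanged. By (b),
there are numbers $\bar x_v$ such that, outside a set of $w_t$-measure $e^{-cR^4}$,
\[
H_t(B)\le3r\quad\text{and}\quad x_v(B\setminus\{1,v\})=\bar x_v\{1+O(pR^2\sqrt r)\}
\quad\text{for all }v.
\]
Call such $B$ typical. The typical sets avoiding vertex $1$ have measure at least $e^{-3R}/2$. For
any one of them, (a) gives $\bar x_v\le CpH_t(B)=O(R)$ for $v\ne1$. Exchanging one of its vertices for
vertex $1$ multiplies its weight by at least $\exp(\bar x_1/2-CR)$, and each set arises in this way at
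most $n$ times. So $\bar x_1=O(R)$ as well. If $1\in J$, then (a) gives
$x_v(J)=x_v(J\setminus\{1\})+O(p\,x_1(J\setminus\{1\}))$.

Put $\eta_1=n^{-0.17}$, so that $pR^3\sqrt r\le\eta_1=o(\eta)$. We have shown that
$w_t(J+i)/w_t(J+v)=\exp(\bar x_i-\bar x_v+O(\eta_1))$ whenever either set is typical. For
$\cC=\cC(S,Z)$ and $i,v\notin S\cup Z$, it follows that
\[
e^{\bar x_v}w_t(\cC,\,i\in B,\,v\notin B)
=(1+O(\eta_1))\,e^{\bar x_i}w_t(\cC,\,v\in B,\,i\notin B)+O(e^{-cR^4}).
\]
Taking $\cC=\Omega$ shows that the numbers $e^{\bar x_v}$ $(v\ne1)$ agree up to a constant factor.
Now sum over $v\notin S\cup Z\cup\{1,i\}$. The events $\cC\cap\{i\in B\}$ and $\cC\cap\{i\notin B\}$
have measure at least $e^{-R^2}$, by (a) and the chain rule. Hence
\[
\frac{w_t(\cC,\,i\in B)}{w_t(\cC,\,i\notin B)}
=(1+O(\eta_1))\,\frac{r\,e^{\bar x_i}}{\sum_{v\ne1}e^{\bar x_v}}.
\]
The main term does not depend on $\cC$, which gives the improved form of (a).

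Finally, average $x_v(B\setminus\{1,v\})$ over typical $B$, using \eqref{Q} at time $s$ and (b) for
$\sum_{i\in B\setminus\{1\}}p_i(s)$. The mean of this sum is $-\log\Lambda_t(s)+O(p)$. We obtain
$\bar x_v=(1+O(\eta R))\int\Lambda_t(s)p_v(s)\,ds$. Since $\bar x_v=O(R)$ and $\eta R^2\le R^{-6}$,
this proves (c).\qed

\subsection{Proof of Lemma~\ref{lem:net}}\label{app:net}
It suffices to describe a suitable approximation $\hat H$ of $H_t$ using $n^{O(1)}$ bits. All real
numbers are recorded to within $e^{-r}$. Recording $\xi$ describes $H_{t_1}$.

Divide $[t_1,t]$ into at most $n^{41}$ intervals, on each of which $\theta$ increases by at most
$n^{-40}$. Let $\bar w_s\propto e^{-H_s}$. By \eqref{Q} and Lemma~\ref{lem:structure}(b),
\[
\frac{d}{ds}\log\bar w_s(\cC(A))=\bar w_s(Q_s)-\bar w_s(Q_s\mid\cC(A))=O(\Lambda_s(s)).
\]
So each $Q_s(A)$ is constant on each interval, up to a factor $1+O(n^{-32})$. If we describe $Q$ to
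this precision at every left endpoint, then integration gives an $\hat H$ with
$\min(\hat H,3r)=\min(H,3r)+O(rn^{-32})$, as required.

Suppose that this has been done before an endpoint $t'$. Put $W=\min(\hat H_{t'},3r)$ and
$\hat w\propto e^{-W}$. For $S\in\Omega$ or $S=\emptyset$,
\[
\av{I_S,e^{-H_{t'}}}=\av{I_S,e^{-W}}\{1+\hat w(W-H_{t'}\mid\cC(S))+O(n^{-40})\},
\]
the sets with $H_{t'}>3r$ being negligible. So it is enough to describe, to within $n^{-35}$ and for
all $S$, the number
\[
\hat w(H_{t'}-H_{t_1}\mid\cC(S))=\int_{t_1}^{t'}\!\!\int
\frac{\hat w(\cC(B)\mid\cC(S))}{\Lambda_{t'}(s)}\;\Lambda_{t'}(s)\,w_s(dB)\,ds.
\]
The measure $\Lambda_{t'}(s)\,w_s(dB)\,ds$ has mass $O(r)$, by Lemma~\ref{lem:structure}(c). The
fraction is always at most $e^{CR}$. By \eqref{Q} and Lemma~\ref{lem:structure}(b), it is at most $n$
outside a set of $w_s$-measure $e^{-cR^4}$, so we may truncate it at $n$.

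Sample $n^{80}$ pairs $(s,B)$ independently from the normalised measure. By Hoeffding's inequality and
a union bound over $S$, some sample gives all the truncated integrals to the required precision. We
record the sampled sets $B$, the numbers $\Lambda_{t'}(s)$, the total mass and the length of the next
interval. This takes $n^{O(1)}$ bits and completes the induction.\qed

\subsection{The first pole of the Riccati equation}\label{app:pole}
Here primes denote derivatives in $z$. The solution of $h'=h^2/4+1/(2\sqrt z)$ with $h(0)=0$ is
$h_0=-4\psi'/\psi$, where
\[
\psi''+\frac{\psi}{8\sqrt z}=0,\qquad\psi(0)=1,\qquad\psi'(0)=0.
\]
Thus $\psi$ is a multiple of $\sqrt z\,J_{-2/3}(\sqrt2\,z^{3/4}/3)$, and its first zero is $z_0$.
Replacing $1/(2\sqrt z)$ by $\vartheta/(2\sqrt z)$ rescales $z$ by $\vartheta^{-2/3}$.

Use the coordinate $1/h$ near the pole. Then \eqref{riccati} is an equation with integrable
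coefficients whose solution crosses $1/h=0$ transversally. So the term $o(\eps)$ and the initial
condition move the pole by $o(\eps)$, and the other perturbations may be treated to first order. The
coefficient $h_1$ of $\eps$ in the solution satisfies
\[
(\psi^2h_1)'=\psi^2\Big(\frac{z^{5/2}}{128}-\frac z4-\frac{3z^2h_0}{16}\Big).
\]
Let $\mathcal I_k=\int_0^{z_0}z^k\psi^2\,dz$ and $P=\psi'(z_0)^2$. Since $\psi^2h_0=-2(\psi^2)'$, the
integral of the right-hand side over $[0,z_0]$ is $\mathcal I_{5/2}/128-\mathcal I_1$. Near the pole,
$h_0\sim4/(z_0-z)$ and $\psi^2\sim P(z_0-z)^2$. So the pole moves by
\[
\frac{\eps}{4P}\Big(\mathcal I_1-\frac{\mathcal I_{5/2}}{128}\Big)+o(\eps).
\]
For $m=1,\frac52,4$, differentiate
$z^m\psi'^2-mz^{m-1}\psi\psi'+\{\frac12m(m-1)z^{m-2}+\frac18z^{m-1/2}\}\psi^2$ and integrate over
$[0,z_0]$. This gives
\[
\tfrac3{16}\mathcal I_{-1/2}=z_0P,\qquad
\tfrac{15}{16}\mathcal I_{-1/2}+\tfrac9{16}\mathcal I_1=z_0^{5/2}P,\qquad
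12\,\mathcal I_1+\tfrac{15}{16}\mathcal I_{5/2}=z_0^4P.
\]
As $z_0^{3/2}=\zeta$, we find that $\mathcal I_1=\frac{16}9z_0P(\zeta-5)$ and
\[
\mathcal I_1-\frac{\mathcal I_{5/2}}{128}=\frac{11}{10}\,\mathcal I_1-\frac{z_0\zeta^2P}{120}
=4Pz_0\kappa,
\]
which proves \eqref{pole}.

\begin{thebibliography}{99}
\bibitem[Bennett and Bohman(2016)]{BB}
Bennett, P. and Bohman, T. (2016) A note on the random greedy independent set algorithm.
{\sl Random Structures Algorithms} {\bf 49}, 479--502.

\bibitem[Bennett {\it et al.}(2024)]{BFNP}
Bennett, P., Frieze, A., Newman, A. and Pegden, W. (2024) On the intersecting family process.
{\sl Electron. J. Combin.} {\bf 31}(4), P4.15.

\bibitem[Bohman {\it et al.}(2003)]{BCFMR}
Bohman, T., Cooper, C., Frieze, A., Martin, R. and Ruszink\'o, M. (2003) On randomly generated
intersecting hypergraphs. {\sl Electron. J. Combin.} {\bf 10}, R29.

\bibitem[Bohman {\it et al.}(2007)]{BFMRS}
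Bohman, T., Frieze, A., Martin, R., Ruszink\'o, M. and Smyth, C. (2007) Randomly generated
intersecting hypergraphs II. {\sl Random Structures Algorithms} {\bf 30}, 17--34.

\bibitem[Chatterjee and Dembo(2016)]{CD}
Chatterjee, S. and Dembo, A. (2016) Nonlinear large deviations.
{\sl Adv. Math.} {\bf 299}, 396--450.

\bibitem[Darroch(1964)]{Darroch}
Darroch, J. N. (1964) On the distribution of the number of successes in independent trials.
{\sl Ann. Math. Statist.} {\bf 35}, 1317--1321.

\bibitem[Erd\H{o}s {\it et al.}(1961)]{EKR}
Erd\H{o}s, P., Ko, C. and Rado, R. (1961) Intersection theorems for systems of finite sets.
{\sl Quart. J. Math. Oxford} {\bf 12}, 313--320.

\bibitem[Freedman(1975)]{Freedman}
Freedman, D. A. (1975) On tail probabilities for martingales.
{\sl Ann. Probab.} {\bf 3}, 100--118.

\bibitem[van de Geer(1995)]{vdG}
van de Geer, S. (1995) Exponential inequalities for martingales, with application to maximum
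likelihood estimation for counting processes. {\sl Ann. Statist.} {\bf 23}, 1779--1801.

\bibitem[Godsil and Meagher(2016)]{GM}
Godsil, C. and Meagher, K. (2016) {\it Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}.
Cambridge University Press, Cambridge.

\bibitem[G\"otze and Sambale(2020)]{GS}
G\"otze, F. and Sambale, H. (2020) Second order concentration via logarithmic Sobolev
inequalities. {\sl Bernoulli} {\bf 26}, 93--126.

\bibitem[Leadbetter {\it et al.}(1983)]{LLR}
Leadbetter, M. R., Lindgren, G. and Rootz\'en, H. (1983) {\it Extremes and Related Properties of
Random Sequences and Processes}. Springer, New York.

\bibitem[Patk\'os(2010)]{Patkos}
Patk\'os, B. (2010) On randomly generated non-trivially intersecting hypergraphs.
{\sl Electron. J. Combin.} {\bf 17}, R26.

\bibitem[Pisier(1981)]{Pisier}
Pisier, G. (1981) Remarques sur un r\'esultat non publi\'e de B. Maurey.
{\sl S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp. V. \'Ecole Polytechnique, Palaiseau.

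\bibitem[Strassen(1965)]{Strassen}
Strassen, V. (1965) The existence of probability measures with given marginals.
{\sl Ann. Math. Statist.} {\bf 36}, 423--439.

\bibitem[Watson(1980)]{Watson}
Watson, R. (1980) A useful random time-scale transformation for the standard epidemic model.
{\sl J. Appl. Prob.} {\bf 17}, 324--332.
\end{thebibliography}
\end{document}
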